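# A short proof of the classification of tilting classes over commutative rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hrbek and Šťovíček classified the $n$-tilting classes, the $n$-cotilting classes of cofinite type, and the resolving subcategories of projective dimension at most $n$ over an arbitrary commutative ring. We deduce their theorem from one elementary inequality, obtained by estimating the top homology of a triple tensor product in two ways. The argument needs no induction on $n$ and no structure theory of cotilting classes.

## 1. Introduction

### The theorem

Fix a commutative ring $R$ and an integer $n\ge 0$. Let $\mathcal P_n$ be the class of modules that have a resolution of length at most $n$ by finitely generated projective modules. A subclass is *resolving* if it contains $R$ and is closed under extensions, direct summands and kernels of epimorphisms. The class $\mathcal P_n$ itself is resolving. For $\mathcal S\subseteq\mathcal P_n$ put

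$$\mathcal S^\perp=\{M:\operatorname{Ext}^{>0}_R(\mathcal S,M)=0\},\qquad \mathcal S^\top=\{M:\operatorname{Tor}_{>0}^R(\mathcal S,M)=0\}.$$

A module $T$ is *$n$-tilting* if $\operatorname{pd}T\le n$, if $\operatorname{Ext}^{>0}(T,T^{(\Lambda)})=0$ for every set $\Lambda$, and if there is an exact sequence $0\to R\to T_0\to\dots\to T_n\to0$ in which each $T_i$ is a summand of a sum of copies of $T$. Then $T^\perp$ is an *$n$-tilting class*. The *$n$-cotilting classes* ${}^\perp C$ are defined dually. A cotilting class is *of cofinite type* if it equals $\mathcal S^\top$ for some $m$ and some $\mathcal S\subseteq\mathcal P_m$.

A subset of $\operatorname{Spec}R$ is *Thomason* if it is a union of sets $V(I)$ with $I$ finitely generated. Given a sequence $X=(X_0\supseteq\dots\supseteq X_{n-1})$ of Thomason sets, let $\mathcal I_i$ be the set of finitely generated ideals $I$ with $V(I)\subseteq X_i$. Call $X$ *admissible* if

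$$\operatorname{Ext}^j(R/I,R)=0\qquad\text{for all } j\le i<n\text{ and } I\in\mathcal I_i .$$

A *Gabriel topology of finite type* is a filter of ideals that is closed under products and has a basis of finitely generated ideals. (For a filter with such a basis, closure under products is equivalent to Gabriel's axiom. This follows from $(IJ:x)\supseteq J$ for $x\in I$, and $J\supseteq(x_1,\dots,x_r)\prod_l(J:x_l)$.)

For each finitely generated ideal $I$, fix a finite list of generators and let $K(I)$ be their Koszul complex. Write $(-)^*=\operatorname{Hom}(-,R)$ and

$$S_{I,k}=\operatorname{Coker}\big(K(I)_{k-1}^*\to K(I)_k^*\big),\qquad \mathcal K_X=\{S_{I,i+1}: 0\le i<n,\ I\in\mathcal I_i\}.$$

**Theorem** (Hrbek–Šťovíček [HS, Theorem 6.2]). *The admissible sequences $X$ are in bijection with each of the following four collections.*

**(i)** *The sequences $\mathcal G_0\supseteq\dots\supseteq\mathcal G_{n-1}$ of Gabriel topologies of finite type such that $\operatorname{Ext}^j(R/J,R)=0$ for all $j\le i<n$ and $J\in\mathcal G_i$. The finitely generated ideals in $\mathcal G_i$ are exactly those in $\mathcal I_i$.*

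**(ii)** *The $n$-cotilting classes of cofinite type, via*
$$X\mapsto\mathcal K_X^\top=\{M:\operatorname{Ext}^i(R/I,M)=0\text{ for all } i<n,\ I\in\mathcal I_i\}.$$

**(iii)** *The $n$-tilting classes, via*
$$X\mapsto\mathcal K_X^\perp=\{M:\operatorname{Tor}_i(R/I,M)=0\text{ for all } i<n,\ I\in\mathcal I_i\}.$$

**(iv)** *The resolving subclasses of $\mathcal P_n$, via $X\mapsto\mathcal R_X$. Here $\mathcal R_X$ consists of the direct summands of modules that have a finite filtration with factors in $\{R\}\cup\mathcal K_X$.*

The classification is also stated in [HS, Theorems 5.3, 6.1 and 7.7] in terms of cosyzygies, vaguely associated primes, and Čech and local (co)homology. We derive those versions in §5.

### Previous proofs

The noetherian case is due to Angeleri Hügel, Pospíšil, Šťovíček and Trlifaj [APST], and for resolving subcategories independently to Dao and Takahashi [DT]. Herbera, Hrbek and Le Gros [HHL1, HHL2] have recovered and extended it using local depth over noetherian rings and schemes. Hrbek [H1] treated $n=1$ over arbitrary commutative rings.

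The general proof in [HS] first shows that cotilting classes of cofinite type are closed under injective envelopes. It then extracts a hereditary torsion pair from a cotilting module, uses definability to prove that this pair has finite type, and iterates through cotilting classes of smaller dimension. Its formulas for (iii) and (iv) use pure-injective modules and transfinite filtrations.

The other route I know in this generality goes through Hrbek's classification of compactly generated t-structures [H2]. That proof also rests on a closure theorem for injective envelopes, now for complexes. Its extension to algebraic spaces [HLP] takes the affine case as input.

### What is new

The contribution is the proof. Lemma 1 below replaces all the steps of [HS] just listed. It also gives a short proof of the classification in [H2], which we include in §6.

Beyond textbook homological algebra, the proof of the Theorem quotes two facts. They hold over every ring, and [HS] quotes them as background too (Theorems 4.2 and 4.3 there).

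* **(A)** The map $\mathcal S\mapsto\mathcal S^\perp$ is a bijection from the resolving subclasses of $\mathcal P_n$ to the $n$-tilting classes ([BS], [AHT]; see [GT, Theorem 13.49]).
* **(B)** For every $\mathcal S\subseteq\mathcal P_n$, the class $\mathcal S^\top$ is $n$-cotilting ([AHT]; see [GT, 15.17–15.18]).

We classify the classes $\mathcal S^\top$ and $\mathcal S^\perp$ without using either fact. They enter only afterwards, to identify the result with (ii)–(iv).

Several ideas are borrowed. The invariant $\mathfrak p\mapsto\sup_{S\in\mathcal S}\operatorname{pd}S_{\mathfrak p}$ comes from [DT]. The modules $S_{I,k}$ and the use of character duals come from [HS]. Estimating a triple tensor product in two ways is the device behind the Auslander–Buchsbaum formula for complexes; compare [FI]. Corollary 2 is a close relative of the Buchsbaum–Eisenbud–Northcott acyclicity criterion [BE, N]. We assume neither that formula nor that criterion.

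## 2. The inequality

Complexes are indexed homologically, and $\sup C=\sup\{j:H_j(C)\ne0\}$. We call $C$ *acyclic* if $\sup C\le0$. A *perfect* complex is a bounded complex of finitely generated projective modules. For such a complex $P$ put

$$d_P(\mathfrak p)=\sup\big(P\otimes\kappa(\mathfrak p)\big),\qquad Z_i(P)=\{\mathfrak p\in\operatorname{Spec}R:d_P(\mathfrak p)>i\},$$

where $\kappa(\mathfrak p)$ is the residue field.

Over $R_{\mathfrak p}$, a unit entry in a differential lets us split off a contractible summand. So $P_{\mathfrak p}$ is homotopy equivalent to a *minimal* finite free complex, meaning one whose differentials have entries in $\mathfrak pR_{\mathfrak p}$. Its top nonzero term lies in degree $d_P(\mathfrak p)$. In particular, if $P$ resolves a module $S$, then $d_P(\mathfrak p)=\operatorname{pd}_{R_{\mathfrak p}}S_{\mathfrak p}$, with $\operatorname{pd}0=-\infty$.

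**Lemma 1.** *Let $P$ be perfect and let $M$ be a complex such that $s=\sup(P\otimes M)$ is an integer. There is a prime $\mathfrak p$ with $d_P(\mathfrak p)\ne-\infty$ such that, for every perfect complex $Q$,*
$$\sup(Q\otimes M)\ \ge\ s+d_Q(\mathfrak p)-d_P(\mathfrak p).$$

*Proof.* Choose $0\ne z\in H_s(P\otimes M)$ and a prime $\mathfrak p$ minimal over $\operatorname{Ann}z$. Localizing at $\mathfrak p$ keeps $z$ nonzero, so it preserves $s$. It cannot increase $\sup(Q\otimes M)$. We may therefore assume that $R$ is local with maximal ideal $\mathfrak p=\sqrt{\operatorname{Ann}z}$, and that $P$ and $Q$ are minimal.

We have $P\ne0$ because $z\ne0$, and we may assume $Q\neq0$. Let $a=d_P(\mathfrak p)$ and $b=d_Q(\mathfrak p)$ be their top degrees. It suffices to show

$$b+s\ \le\ \sup(P\otimes Q\otimes M)\ \le\ a+\sup(Q\otimes M).$$

For the upper bound, filter $P$ by degree. This gives a finite filtration of $P\otimes Q\otimes M$ whose factors are sums of shifts $\Sigma^j(Q\otimes M)$ with $j\le a$.

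For the lower bound, let $J\subseteq\mathfrak p$ be the ideal generated by the finitely many entries of $Q_b\to Q_{b-1}$. There is a least $t\ge1$ with $J^tz=0$. Choose $0\ne w\in J^{t-1}z$, so that $Jw=0$.

Let $C$ be the quotient of $P\otimes M$ by the terms of degree greater than $s$ and the boundaries in degree $s$. The quotient map is a quasi-isomorphism, and it remains one after tensoring with the bounded free complex $Q$. We have $w\in H_s(C)\subseteq C_s$. If $e$ is a basis vector of $Q_b$, then $e\otimes w$ is a nonzero element of $Q\otimes C$ of degree $b+s$. It is a cycle because $Jw=0$. It is not a boundary because $Q\otimes C$ has no terms of higher degree. ∎

**Corollary 2.** *Let $P$ be a perfect complex and $\mathcal Q$ a set of perfect complexes such that*
$$Z_i(P)\subseteq\bigcup_{Q\in\mathcal Q}Z_i(Q)\qquad\text{for all } i\ge0.$$
*If $M$ is a module and $Q\otimes M$ is acyclic for all $Q\in\mathcal Q$, then $P\otimes M$ is acyclic.*

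*Proof.* Suppose $s=\sup(P\otimes M)>0$, and take $\mathfrak p$ from Lemma 1. The case $Q=R$ of the lemma gives $d_P(\mathfrak p)\ge s>0$. The hypothesis for $i=d_P(\mathfrak p)-1$ then provides $Q\in\mathcal Q$ with $d_Q(\mathfrak p)\ge d_P(\mathfrak p)$. For this $Q$ the lemma gives $\sup(Q\otimes M)\ge s>0$, a contradiction. ∎

## 3. Two standard lemmas

Both lemmas are well known. We prove them so that no commutative algebra is left to citation.

**Lemma 3.** *If $P$ is perfect, then each $Z_i(P)$ is Thomason.*

*Proof.* For a fixed large $m$, write each $P_j$ as the image of an idempotent $m\times m$ matrix $e_j$. Extend the differential $\partial_j$ by zero on $\ker e_j$, so that it too is an $m\times m$ matrix. Taking ranks over $\kappa(\mathfrak p)$, we have

$$\dim H_j(P\otimes\kappa(\mathfrak p))=m-\operatorname{rk}(1-e_j)-\operatorname{rk}\partial_j-\operatorname{rk}\partial_{j+1}.$$

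Hence $Z_i(P)=\bigcup_{j>i}V(I_j)$, where $I_j$ is generated by the $m\times m$ minors of the block matrix $\operatorname{diag}(1-e_j,\partial_j,\partial_{j+1})$. ∎

Write $H^j(I;M)=H^j\operatorname{Hom}(K(I),M)$. Recall that $H_0(K(I))=R/I$, and that multiplication by any element of $I$ is null-homotopic on $K(I)$. Let $E(M)$ be the injective envelope of $M$. Put $\Omega^{-1}M=E(M)/M$, and let $\Omega^{-j}$ be the $j$-th iterate. For any ideal $I$ set

$$g(I,M)=\inf\{j\ge0:\operatorname{Hom}(R/I,\Omega^{-j}M)\neq0\}.$$

Clearly $g(I,M)\le g(J,M)$ when $I\subseteq J$.

**Lemma 4.** *We have $g(I,M)=\inf\{j:F^j(M)\ne0\}$ for $F^j=\operatorname{Ext}^j(R/I,-)$. If $I$ is finitely generated, the same holds for $F^j=H^j(I;-)$.*

*Proof.* Both are cohomological $\delta$-functors with the following property.

> $(*)$ $F^0(M)=0$ if and only if $\operatorname{Hom}(R/I,M)=0$. If $E$ is injective and $\operatorname{Hom}(R/I,E)=0$, then all $F^j(E)$ vanish.

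For Koszul cohomology, the second part holds because $H^j(I;E)=\operatorname{Hom}(H_j(K(I)),E)$ and $I$ kills $H_j(K(I))$.

Now let $F$ be any $\delta$-functor satisfying $(*)$. If $\operatorname{Hom}(R/I,M)\ne0$, both numbers in the lemma are $0$. Otherwise both are positive, and $\operatorname{Hom}(R/I,E(M))=0$ because $M$ is essential in $E(M)$. Hence $F^{j+1}(M)\cong F^j(\Omega^{-1}M)$ for all $j\ge0$, so replacing $M$ by $\Omega^{-1}M$ lowers both numbers by one. Unless both are infinite, induction on the smaller one finishes the proof. ∎

For $I$ finitely generated and $k\ge1$, let $Q_{I,k}$ be the complex

$$0\to K(I)_0^*\to K(I)_1^*\to\dots\to K(I)_k^*\to0,$$

placed in degrees $k,\dots,0$. Then $H_0(Q_{I,k})=S_{I,k}$, and $H_j(Q_{I,k}\otimes M)=H^{k-j}(I;M)$ for $j>0$. By Lemma 4,

$$Q_{I,k}\otimes M\text{ is acyclic}\iff\operatorname{Ext}^j(R/I,M)=0\text{ for all } j<k.\tag{1}$$

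If $I\subseteq\mathfrak p$, then $H^0(I;\kappa(\mathfrak p))\ne0$. Otherwise every $H^j(I;\kappa(\mathfrak p))$ vanishes, being a $\kappa(\mathfrak p)$-vector space killed by $I$. Therefore

$$Z_i(Q_{I,k})=V(I)\ \text{ for }0\le i<k,\qquad Z_i(Q_{I,k})=\emptyset\ \text{ for } i\ge k.\tag{2}$$

## 4. Proof of the Theorem

Choose a perfect resolution $P_S$ of each $S\in\mathcal P_n$. For an arbitrary subclass $\mathcal S\subseteq\mathcal P_n$ put

$$Z_i(\mathcal S)=\bigcup_{S\in\mathcal S}Z_i(P_S)=\{\mathfrak p:\operatorname{pd}S_{\mathfrak p}>i\text{ for some }S\in\mathcal S\}.$$

These sets decrease with $i$, are empty for $i\ge n$, and are Thomason by Lemma 3. Write $Z(\mathcal S)=(Z_i(\mathcal S))_{0\le i<n}$.

**Step 1. The sequence $Z(\mathcal S)$ is admissible.**

Let $I$ be finitely generated with $V(I)\subseteq Z_i(\mathcal S)$. By (2), Corollary 2 applies to $P=Q_{I,i+1}$, $\mathcal Q=\{P_S:S\in\mathcal S\}$ and $M=R$. So $Q_{I,i+1}$ is acyclic, and (1) gives $\operatorname{Ext}^j(R/I,R)=0$ for $j\le i$.

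**Step 2. If $X$ is admissible, then $\mathcal K_X\subseteq\mathcal P_n$ and $Z(\mathcal K_X)=X$.**

By (1), the complex $Q_{I,i+1}$ is a resolution of $S_{I,i+1}$ for each $I\in\mathcal I_i$. By (2), $Z_j(\mathcal K_X)=\bigcup_{j\le i<n}X_i=X_j$.

**Step 3. For $\mathcal S,\mathcal S'\subseteq\mathcal P_n$,**
$$Z(\mathcal S)=Z(\mathcal S')\iff\mathcal S^\top=\mathcal S'^\top\iff\mathcal S^\perp=\mathcal S'^\perp.$$

If $Z(\mathcal S)=Z(\mathcal S')$, then Corollary 2 gives both inclusions between $\mathcal S^\top$ and $\mathcal S'^\top$. Conversely, $\mathcal S^\top$ determines $Z(\mathcal S)$. Indeed, $\mathfrak p\notin Z_i(\mathcal S)$ means that $\operatorname{Tor}_{>i}(\mathcal S,\kappa(\mathfrak p))=0$, which says that an $i$-th syzygy of $\kappa(\mathfrak p)$ lies in $\mathcal S^\top$.

For the second equivalence, let $M^+=\operatorname{Hom}_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$. We have $\operatorname{Ext}^j(N,M^+)\cong\operatorname{Tor}_j(N,M)^+$ for every module $N$, and $\operatorname{Tor}_j(S,M^+)\cong\operatorname{Ext}^j(S,M)^+$ for $S\in\mathcal P_n$. Hence

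$$M\in\mathcal S^\top\iff M^+\in\mathcal S^\perp,\qquad M\in\mathcal S^\perp\iff M^+\in\mathcal S^\top.\tag{3}$$

So $\mathcal S^\top$ and $\mathcal S^\perp$ determine each other.

*Steps 1–3 show that $X\mapsto\mathcal K_X^\top$ and $X\mapsto\mathcal K_X^\perp$ are bijections from the admissible sequences onto the classes of the form $\mathcal S^\top$ and $\mathcal S^\perp$ respectively, with $\mathcal S\subseteq\mathcal P_n$.* It remains to put this in the form (i)–(iv).

**Part (ii).** By (B), each $\mathcal S^\top$ with $\mathcal S\subseteq\mathcal P_n$ is an $n$-cotilting class of cofinite type. Conversely, suppose $\mathcal S\subseteq\mathcal P_m$ and $\mathcal S^\top={}^\perp C$ with $\operatorname{id}C\le n$. Then $\mathcal S^\top$ contains all $n$-th syzygies, so $\operatorname{Tor}_{>n}(\mathcal S,-)=0$ and $\mathcal S\subseteq\mathcal P_n$. This gives the bijection.

By (1), $M\in\mathcal K_X^\top$ if and only if $\operatorname{Ext}^j(R/I,M)=0$ for all $j\le i<n$ and $I\in\mathcal I_i$. Since $\mathcal I_i\subseteq\mathcal I_j$, the conditions with $j=i$ suffice.

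**Parts (iii) and (iv).** The formula for $\mathcal K_X^\perp$ follows from (3) by applying the formula in (ii) to $M^+$. Clearly $\mathcal R_X\subseteq\mathcal P_n$ and $\mathcal R_X^\perp=\mathcal K_X^\perp$. So both bijections follow from (A) and Steps 1–3 once we check that $\mathcal R_X$ is resolving.

The class $\mathcal R_X$ contains $R$ and is closed under summands. It is closed under extensions, as one sees by adding complementary summands to the two end terms.

The resolution $Q_{I,i+1}$ shows that $S_{I,i+1}\in\mathcal K_X$ has syzygy $S_{I,i}$. This is $R$ for $i=0$ and lies in $\mathcal K_X$ for $i>0$. By the horseshoe lemma and Schanuel's lemma, every $C\in\mathcal R_X$ therefore has a presentation $0\to\Omega C\to F\to C\to0$ with $F$ finite free and $\Omega C\in\mathcal R_X$. If $0\to A\to B\to C\to0$ is exact with $B,C\in\mathcal R_X$, then pulling back along $F\to C$ gives an exact sequence $0\to\Omega C\to A\oplus F\to B\to0$. Hence $A\in\mathcal R_X$.

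**Part (i).** This is the standard dictionary between Thomason sets and Gabriel topologies (compare [GP]). For a Thomason set $Y$, let $\mathcal G_Y$ consist of the ideals that contain a finitely generated ideal $I$ with $V(I)\subseteq Y$. It is a Gabriel topology of finite type, and its prime members form the set $Y$.

Conversely, let $\mathcal G$ be a Gabriel topology of finite type. Its prime members form a Thomason set $Y$, and $\mathcal G\subseteq\mathcal G_Y$. Suppose $J\notin\mathcal G$. As $\mathcal G$ has a basis of finitely generated ideals, Zorn's lemma gives an ideal $\mathfrak p\supseteq J$ maximal among those outside $\mathcal G$. It is prime because $\mathcal G$ is closed under products. Thus $V(J)\not\subseteq Y$, so $J\notin\mathcal G_Y$. Hence $\mathcal G=\mathcal G_Y$.

This bijection preserves inclusions in both directions. By Lemma 4 and the monotonicity of $g(-,R)$, the Ext condition in (i) need only be checked on finitely generated ideals, where it is admissibility. This completes the proof of the Theorem. ∎

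## 5. The other forms of the classification

This section is not needed for the Theorem. It derives the reformulations given in [HS].

### Cosyzygies

For a decreasing sequence $X$ of Thomason sets, put

$$\mathcal F_i=\{M:\operatorname{Hom}(R/I,M)=0\text{ for all } I\in\mathcal I_i\}.$$

Under Gabriel's bijection between Gabriel topologies and hereditary torsion pairs [St, VI.5.1], this is the torsion-free class of $\mathcal G_{X_i}$. So $(\mathcal F_i)$ runs through the increasing sequences of hereditary torsion-free classes of finite type.

By Lemma 4, $X$ is admissible exactly when $\Omega^{-i}R\in\mathcal F_i$ for all $i<n$, and in that case

$$\mathcal K_X^\top=\{M:\Omega^{-i}M\in\mathcal F_i\text{ for all } i<n\}.$$

This is [HS, Theorem 5.3].

### Vaguely associated primes

Let $\mathcal D$ be the closure of $\{M\}$ under submodules and direct limits, and put $\operatorname{VAss}M=\{\mathfrak p:R/\mathfrak p\in\mathcal D\}$. As in [H1],

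$$M\in\mathcal F_i\iff\operatorname{VAss}M\cap X_i=\emptyset.$$

Indeed, $\mathcal F_i$ is closed under submodules and direct limits, and it contains no $R/\mathfrak p$ with $\mathfrak p\in X_i$. Conversely, if $M\notin\mathcal F_i$, then some $I\in\mathcal I_i$ lies in a proper ideal $J$ with $R/J\in\mathcal D$. Closure under direct limits lets us choose $J$ maximal with this property. For $a\notin J$, the embedding $R/(J:a)\hookrightarrow R/J$ forces $(J:a)=J$. So $J$ is prime and lies in $\operatorname{VAss}M\cap X_i$.

Substituting this equivalence into the cosyzygy description gives the bijection of [HS, Theorem 6.1]. To describe its inverse, let $\mathcal C=\mathcal K_X^\top$, and let $\mathcal C_{(i)}$ be the class of modules whose $i$-th syzygies lie in $\mathcal C$. By Step 3, $\kappa(\mathfrak p)\in\mathcal C_{(i)}$ for $\mathfrak p\notin X_i$. Also $\mathcal C_{(i)}\subseteq\mathcal F_i$, because $\operatorname{Tor}_{i+1}(S_{I,i+1},M)=\operatorname{Hom}(R/I,M)$ for $I\in\mathcal I_i$. Hence $R/\mathfrak p$ embeds in a member of $\mathcal C_{(i)}$ exactly when $\mathfrak p\notin X_i$. That is, $X_i=\operatorname{Spec}R\setminus\operatorname{Ass}\mathcal C_{(i)}$.

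### Čech and local (co)homology

Let $I=(x_1,\dots,x_r)$, and let $K(\mathbf x^t)$ be the Koszul complex on $x_1^t,\dots,x_r^t$. The Čech complex is

$$\check C=\bigotimes_l\,(R\to R_{x_l})=\varinjlim_t K(\mathbf x^t)^*.$$

Čech cohomology and homology are $H^j(\check C\otimes-)$ and $H_j\mathbf R\operatorname{Hom}(\check C,-)$. Local cohomology consists of the right derived functors of $\Gamma_I=\varinjlim_t\operatorname{Hom}(R/I^t,-)$. Local homology consists of the left derived functors of $\Lambda_I=\varprojlim_t(R/I^t\otimes-)$.

**Proposition 5.** *Let $M$ be a module.*

(a) *The first nonvanishing degree is the same for $\operatorname{Ext}^*(R/I,M)$ and for the Koszul, Čech and local cohomology of $M$.*

(b) *The first nonvanishing degree is the same for $\operatorname{Tor}_*(R/I,M)$ and for the Koszul, Čech and local homology of $M$.*

Since $\mathcal I_i\subseteq\mathcal I_j$ for $j\le i$, any of these theories can therefore replace Ext in (ii) or Tor in (iii). This gives [HS, Theorem 7.7].

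*Proof.* (a) It suffices to check $(*)$ from Lemma 4. Both Čech and local cohomology have $F^0=\Gamma_I$, which gives the first part. Let $E$ be injective with $\Gamma_I(E)=0$. Its local cohomology is zero. Its Čech cohomology is $\varinjlim_t\operatorname{Hom}(H_j(K(\mathbf x^t)),E)$, which is zero because a power of $I$ kills each $H_j(K(\mathbf x^t))$.

(b) We claim that all four theories are homological $\delta$-functors $(F_j)_{j\ge0}$ with the following property.

> $(**)$ $F_0(M)$ maps onto $M/IM$. If $L$ is flat and $L=IL$, then all $F_j(L)$ vanish.

For Tor and Koszul homology this is immediate, since $-\otimes L$ is exact and kills every module annihilated by a power of $I$. Čech and local homology have the usual Milnor sequences

$$0\to\varprojlim{}^1_t\,A^t_{j+1}\to F_j(M)\to\varprojlim{}_t\,A_j^t\to0,$$

with $A^t_j=H_j(K(\mathbf x^t)\otimes M)$ and $A^t_j=\operatorname{Tor}_j(R/I^t,M)$ respectively (see [W, 3.5.8] and [GM, Proposition 1.1]). The tower $(A_0^t)$ consists of surjections and starts with $M/IM$. So $F_j=0$ for $j<0$, and $F_0(M)$ maps onto $M/IM$. For $M=L$ as in $(**)$, all $A^t_j$ vanish. This proves the claim.

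If $M\ne IM$, all four first nonvanishing degrees are $0$. Suppose $M=IM$, and choose a surjection $\pi\colon G\to M$ with $G$ free. Since $\pi(IG)=M$, there is a map $\varphi\colon G\to IG\subseteq G$ with $\pi\varphi=\pi$. The module

$$L=\varinjlim\,(G\xrightarrow{\varphi}G\xrightarrow{\varphi}\cdots)$$

is flat, satisfies $L=IL$, and maps onto $M$. Let $M'$ be the kernel. In all four theories, $F_0(M)=0$ and $F_{j+1}(M)\cong F_j(M')$. Conclude by induction as in Lemma 4. ∎

## 6. A by-product: compactly generated t-structures

Lemma 1 allows $M$ to be an unbounded complex. It therefore also gives Hrbek's classification [H2]: *the compactly generated t-structures on $D(R)$ correspond bijectively to the decreasing sequences $(X_i)_{i\in\mathbb Z}$ of Thomason sets.*

In this section only, we use two more known results:

* Every set of objects of $D(R)$ generates a t-structure [AJS, Proposition 3.2].
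* A perfect complex lies in the thick subcategory generated by a set of perfect complexes if its support lies in the union of their supports [T, Theorem 3.15].

By dualizing and shifting the generators, we see that the coaisles of compactly generated t-structures are exactly the classes

$$\mathcal V(\mathcal Q)=\{M\in D(R):\sup(Q\otimes M)\le0\text{ for all }Q\in\mathcal Q\},$$

where $\mathcal Q$ is a set of perfect complexes. Put $Z_i(\mathcal Q)=\bigcup_{Q\in\mathcal Q}Z_i(Q)$ for $i\in\mathbb Z$. This is a decreasing sequence of Thomason sets by Lemma 3. Every such sequence $(X_i)$ arises in this way, from the complexes $\Sigma^{i+1}K(I)^*$ with $V(I)\subseteq X_i$. The class $\mathcal V(\mathcal Q)$ determines the sequence, because $\mathfrak p\notin Z_i(\mathcal Q)$ if and only if $\Sigma^{-i}\kappa(\mathfrak p)\in\mathcal V(\mathcal Q)$.

Conversely, let $P$ be perfect with $Z_i(P)\subseteq Z_i(\mathcal Q)$ for all $i$, and let $M\in\mathcal V(\mathcal Q)$. The support of $P$ is $\bigcup_iZ_i(P)$, so $P$ lies in the thick subcategory generated by $\mathcal Q$. Hence $s=\sup(P\otimes M)<\infty$. If $s>0$, take $\mathfrak p$ from Lemma 1 and choose $Q\in\mathcal Q$ with $d_Q(\mathfrak p)\ge d_P(\mathfrak p)$. Then $\sup(Q\otimes M)\ge s>0$, a contradiction. So $s\le0$, and the sequence determines $\mathcal V(\mathcal Q)$. ∎
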